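\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A last passage proof of the F-KPP limit]{A last passage proof of the F-KPP scaling limit and selection principle for a Brunet-Derrida type particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ Brownian particles on the line such that, at rate $1/(N-1)$ for each pair, the one behind jumps to the one ahead. Groisman, Jonckheere and Mart\'inez proved that the empirical distribution function converges to a solution of the F-KPP equation and that the velocity of the system increases to $\sqrt2$. We give a short proof of both theorems by writing each position as a maximum over paths. Read backwards, the paths form a branching Brownian motion until a label is repeated, which gives the scaling limit. Joining paths shows that the mean position of one particle is superadditive in time, which reduces the selection principle to an estimate at a fixed time.
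\end{abstract}

\maketitle

\section{Introduction}

The F-KPP equation
\begin{equation}\label{KPP}
\partial_t u=\tfrac12\partial_x^2u+u^2-u,\qquad u(\cdot,0)=u_0,
\end{equation}
has a traveling front for every speed $c\ge\sqrt2$ \cite{F,KPP}, and its solutions can be written in terms of branching Brownian motion (BBM) \cite{MK}. A finite particle system approximating the equation has only one speed, which is expected to approach the smallest of these. This was proved for a lattice model in \cite{Betal}. Brunet and Derrida \cite{BD} predicted the size of the correction, and rigorous results for branching random walks with selection followed in \cite{BG,DR}.

Groisman, Jonckheere and Mart\'inez \cite{GJM} introduced a system of Brownian particles with pairwise selection and proved that its scaling limit is exactly \eqref{KPP}. They did so by combining a decorrelation estimate with a stability estimate for a perturbed equation. They also proved that the velocities $v_N$ increase to $\sqrt2$. The main difficulty there is the lower bound. Following \cite{Betal}, they express $v_N$ through the spacings in equilibrium, show that spacings are stochastically monotone, and use the convergence of solutions of \eqref{KPP} to the critical wave. Groisman and Soprano-Loto \cite{GSL} extended this strategy to rank dependent systems. Baryshnikov and Stolyar \cite{BS} proved the analogous theorems for particles that jump forward instead of diffusing, using a comparison with a branching random walk for the velocity. See \cite{Me,JS} for recent work on related models.

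Here we prove both theorems of \cite{GJM} from a single formula, \eqref{LPP} below. The proof has the following features.
(i) One coupling with BBM gives the propagation of chaos, the limit itself and the estimate needed for the velocity, so no equation for the finite system is needed.
(ii) The inequality $v_N\ge E\xi_T(1)/T$, for a system started at the origin, holds for all $N$ and $T$ and takes a few lines. It replaces the analysis of spacings and of the traveling wave.
(iii) Ergodicity follows from one explicit event, and the existence of $v_N$ from the law of large numbers.
(iv) Beyond textbook probability, we use only McKean's formula and the first order speed of BBM.
The argument relies on the interaction being a maximum. It does not cover the general models of \cite{GSL} or give the Brunet-Derrida correction.

The ingredients have precedents. The last passage description of such systems appears in \cite{BD04,CQR}, and \cite{CQR} also uses regeneration from the leading particle. The backward exploration is the clan of ancestors of \cite{AFG,GJM}, to which we add the Brownian displacements. The superadditivity argument is a zero temperature version of the usual one for directed polymers \cite{C}. Reducing a lower bound on the velocity to a branching process run for a bounded time is also a known idea; see \cite{DR} and compare \cite{BS}. The coupling that gives $v_N\le v_{N+1}$ is a labeled form of the one in \cite{GJM}, from the point of view suggested in \cite[Section 4]{BS}. Our contribution is the short route through these ideas.

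Section \ref{sec:model} contains the model and the statements. The hydrodynamic limit is proved in Section \ref{sec:hydro} and the results on the velocity in Section \ref{sec:speed}.

\section{Model and main results}\label{sec:model}

For $N\ge2$, let $(\xi_t)_{t\ge0}$ be the Markov process in $\R^N$ with generator
\begin{equation}\label{generator}
\mathcal Lg(\xi)=\frac12\Delta g(\xi)+\frac1{N-1}\sum_{i<j}\big(g(\theta_{ij}\xi)-g(\xi)\big),
\end{equation}
where $\theta_{ij}$ replaces both $\xi(i)$ and $\xi(j)$ by their maximum. The initial condition may be random. Put
\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{\xi_t(i)},\qquad F_N(x,t)=\mu^N_t((-\infty,x]).
\]

\medskip
\noindent{\bf Notation and classical facts.}
We write $\|\cdot\|$ for the supremum norm and $\mathcal P$ for the probability measures on $\R$ with the weak topology. A solution of \eqref{KPP} means the unique bounded solution of its integral (Duhamel) form, which is classical for $t>0$.

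A BBM starts with one particle at the origin. Particles move as standard Brownian motions and split in two at rate one. Let $X_1(t),\dots,X_{n_t}(t)$ be the positions at time $t$ and $M_t$ their maximum. The total size $n$ of $k$ independent BBMs at time $t$ is that of a Yule process, so
\begin{equation}\label{yule}
En=ke^t,\qquad E[n(n+1)]=k(k+1)e^{2t}.
\end{equation}
We use two classical facts.
\begin{enumerate}
\item[(A)] \emph{McKean's formula} \cite{MK}. If $f$ is a distribution function, the solution of \eqref{KPP} with initial datum $f$ is
\[
S_tf(x):=E\prod_{a=1}^{n_t}f(x-X_a(t)).
\]
(Conditioning on the first branching time gives the integral equation.)
\item[(B)] \emph{Speed of BBM} \cite{KPP,MK,Br}. As $t\to\infty$, $M_t/t\to\sqrt2$ in probability.
\end{enumerate}
Since the factors in (A) lie in $[0,1]$, any two distribution functions $f,g$ satisfy
\begin{equation}\label{lip}
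\|S_tf-S_tg\|\le e^t\|f-g\|.
\end{equation}
Moreover, $S_tf$ is the distribution function of $\max_a(X_a(t)+Y_a)$, where the $Y_a$ are i.i.d.\ with distribution $f$ and independent of the BBM. For $t>0$ this variable has no atoms, so $S_tf$ is continuous.

\subsection{Hydrodynamic limit}
The three statements that follow are Theorem 2.1, Corollary 2.2 and Theorem 2.3 of \cite{GJM}.

\begin{theorem}\label{thm:hydro}
Suppose that $\|F_N(\cdot,0)-u_0\|\to0$ in probability for a distribution function $u_0$, and let $u$ solve \eqref{KPP}. Then $\|F_N(\cdot,t)-u(\cdot,t)\|\to0$ in probability for each $t>0$.
\end{theorem}

\begin{corollary}\label{cor:path}
Under the same assumption, let $\mu_t$ have distribution function $u(\cdot,t)$. Then $(\mu^N_t)_{t\ge0}\to(\mu_t)_{t\ge0}$ in probability in the Skorokhod space $D([0,\infty),\mathcal P)$.
\end{corollary}

\subsection{Speed selection}
Let $\xi[1]\le\dots\le\xi[N]$ be the ordered coordinates of $\xi$, and set
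\[
\eta_t=(\xi_t[2]-\xi_t[1],\dots,\xi_t[N]-\xi_t[1]).
\]
This is a Markov process, because $\mathcal L$ commutes with translations and with permutations of the labels.

\begin{theorem}\label{thm:speed}
Let $N\ge2$.
\begin{enumerate}
\item $(\eta_t)$ has exactly one stationary law $\nu^N$, and $\nu^N$ has a Lebesgue density on $\R^{N-1}$.
\item For every initial law, $\|P(\eta_t\in\cdot)-\nu^N\|_{TV}\to0$ as $t\to\infty$.
\item There is a constant $v_N\ge0$ such that, for every initial law,
\[
\lim_{t\to\infty}\frac{\xi_t[1]}t=\lim_{t\to\infty}\frac{\xi_t[N]}t=v_N
\]
almost surely. The limits also hold in $L^1$ if $\xi_0$ is integrable.
\item $v_N\le v_{N+1}$ and $\lim_{N\to\infty}v_N=\sqrt2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
For $N=1$ the system is one Brownian motion, so $\eta_t$ is trivial and $v_1=0\le v_2$. The integrability of $\xi_0$, implicit in \cite{GJM}, is necessary for convergence in $L^1$, since with positive probability there is no jump before time $t$.

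\section{Hydrodynamic limit}\label{sec:hydro}

\subsection{Graphical construction}
Take standard Brownian motions $B^1,\dots,B^N$ and, for each ordered pair $j\ne i$, a Poisson process of \emph{arrows} $j\to i$ with rate $1/(N-1)$. All of these, and $\xi_0$, are independent. Particle $i$ follows the increments of $B^i$, and at an arrow $j\to i$ its position is replaced by $\max\{\xi(i),\xi(j)\}$. Of the two arrows joining a pair, the one from the higher particle acts as $\theta_{ij}$ and the other does nothing. Hence the generator is \eqref{generator}.

A \emph{path} on $[s,t]$ is a right-continuous step function $\gamma\colon[s,t]\to\{1,\dots,N\}$ that may jump from $j$ to $i$ only at an arrow $j\to i$. Its \emph{weight} $W(\gamma)$ is the sum of the Brownian increments along it: an interval $[r,r')$ spent at label $i$ contributes $B^i_{r'}-B^i_r$. There are finitely many paths on $[s,t]$, and
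\begin{equation}\label{LPP}
\xi_t(i)=\max\big\{\xi_s(\gamma_s)+W(\gamma):\ \gamma\text{ is a path on }[s,t],\ \gamma_t=i\big\}.
\end{equation}
Indeed, the two sides agree at $t=s$, follow $B^i$ between arrows, and are updated by the same rule at each arrow.

\subsection{The clan of ancestors}

\begin{lemma}\label{lem:clan}
Let $\xi_0$ be deterministic and $f=F_N(\cdot,0)$. For $k\in\{1,2\}$, $x\in\R$ and $t>0$,
\[
\big|E[F_N(x,t)^k]-(S_tf(x))^k\big|\le 3e^{2t}/N.
\]
\end{lemma}

\begin{proof}
Run $k$ independent BBMs for time $t$. Regard each branching as the birth of one new particle, and number the particles in order of birth. Let $X_1,\dots,X_n$ be their final positions. Give particle $a$ the label $I_a$, where $I_1,I_2,\dots$ are i.i.d.\ uniform on $\{1,\dots,N\}$ and independent of the BBMs. Conditioning on the BBMs gives
\begin{equation}\label{max1}
P\Big(\max_{a\le n}\,(X_a+\xi_0(I_a))\le x\Big)=E\prod_{a\le n}f(x-X_a)=(S_tf(x))^k.
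\end{equation}
On the other hand, taking $I_1,\dots,I_k$ independent of the graphical construction,
\begin{equation}\label{max2}
P\Big(\max_{a\le k}\,\xi_t(I_a)\le x\Big)=E[F_N(x,t)^k].
\end{equation}
We couple these two maxima.

Follow backwards from time $t$ all paths ending at $I_1,\dots,I_k$, recording the current label of each and the weight collected so far. A path at label $i$ collects the reversed increments of $B^i$, which form a standard Brownian motion. At rate one it meets an arrow $j\to i$, with $j$ uniform among the labels other than $i$. It then splits into a path that stays at $i$ and a new path at $j$. Couple $j$ with the next unused label $I_a$ so that $j=I_a$ unless $I_a=i$; this exception is a repetition in the sequence $I_1,I_2,\dots$.

Until the first repetition, different paths read different Brownian motions and different Poisson processes, at times not yet inspected. Their weights and labels therefore evolve exactly as the labeled BBMs, and we take the two processes to be equal up to that moment.

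If $I_1,\dots,I_n$ are distinct, the exploration ends with $n$ paths, of weights $X_a$ and starting labels $I_a$. By \eqref{LPP}, the maxima in \eqref{max1} and \eqref{max2} then coincide. Since $n$ is independent of the labels, \eqref{yule} bounds the probability of a repetition by $N^{-1}E\binom n2\le3e^{2t}/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hydro}]
In the setting of Lemma \ref{lem:clan}, write $F=F_N(x,t)$ and $w=S_tf(x)\in[0,1]$. Then
\[
E(F-w)^2=(EF^2-w^2)-2w(EF-w)\le9e^{2t}/N.
\]
For random $\xi_0$, condition on $\xi_0$ and use (A) and \eqref{lip} to get
\[
E|F_N(x,t)-u(x,t)|\le\frac{3e^t}{\sqrt N}+e^t\,E\|F_N(\cdot,0)-u_0\|.
\]
The right side tends to zero by bounded convergence. Finally, given $m\ge2$, the continuity of $u(\cdot,t)$ provides points $x_l$ with $u(x_l,t)=l/m$ for $0<l<m$. By monotonicity,
\[
\|F_N(\cdot,t)-u(\cdot,t)\|\le\frac1m+\max_{0<l<m}|F_N(x_l,t)-u(x_l,t)|.
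\]
Let $N\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Metrize $\mathcal P$ by $d(\mu,\mu')=\sup|\int\varphi\,d\mu-\int\varphi\,d\mu'|$, the supremum being over $1$-Lipschitz functions $\varphi\colon\R\to[0,1]$. For $s\ge0$ and $\delta>0$,
\[
\sup_{s\le t\le s+\delta}d(\mu^N_t,\mu^N_s)\le\frac1N\sum_{i=1}^N\Big(\I{\text{an arrow points to $i$ in }(s,s+\delta]}+\sup_{s\le t\le s+\delta}|B^i_t-B^i_s|\Big).
\]
The summands are i.i.d., with a law that does not depend on $N$ and a mean $\varepsilon_\delta\le\delta+2\sqrt\delta$. So the right side tends to $\varepsilon_\delta$ in probability. By Theorem \ref{thm:hydro} and its hypothesis, $d(\mu^N_t,\mu_t)\to0$ in probability for each $t\ge0$. It follows that $d(\mu_t,\mu_s)\le\varepsilon_\delta$ for $s\le t\le s+\delta$. Using the finitely many $s\in\delta\mathbb Z\cap[0,T]$, we obtain
\[
P\Big(\sup_{t\le T}d(\mu^N_t,\mu_t)>3\varepsilon_\delta\Big)\to0.
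\]
As $\delta$ and $T$ are arbitrary, the convergence is locally uniform, and hence holds in the Skorokhod topology.
\end{proof}

\section{Speed selection}\label{sec:speed}

This section proves Theorem \ref{thm:speed}.

\subsection{Doeblin's condition}
Given any value of $\eta_0$, we may translate and relabel so that $\xi_0(1)=0\ge\xi_0(i)$ for all $i$. Let $G$ be the following event. During $[0,1]$ there is exactly one arrow $1\to i$ for each $i\ge2$ and there are no other arrows; moreover, the time $\tau_i$ of the arrow $1\to i$ satisfies $B^i_{\tau_i}<B^1_{\tau_i}$. Given such arrows and $B^1$, these inequalities are independent events of positive probability. Thus $p:=P(G)>0$.

On $G$, every particle $i\ge2$ jumps onto particle $1$ at time $\tau_i$, so
\[
\xi_1(1)=B^1_1,\qquad \xi_1(i)=B^1_{\tau_i}+B^i_1-B^i_{\tau_i}.
\]
Neither $G$ nor these positions depend on $\eta_0$. Hence there is a probability measure $q$ such that the transition kernel $Q_t$ of $(\eta_t)$ satisfies
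\begin{equation}\label{doeblin}
Q_1(z,\cdot)\ge p\,q(\cdot)\qquad\text{for every state }z.
\end{equation}

\subsection{Convergence to equilibrium}
By \eqref{doeblin}, the map $\rho\mapsto\rho Q_1$ contracts total variation distance by the factor $1-p$. It therefore has a unique fixed point $\nu^N$. Each $\nu^NQ_t$ is also a fixed point, so $\nu^N$ is the unique stationary law. For every $\rho$,
\[
\|\rho Q_t-\nu^N\|_{TV}\le(1-p)^{\lfloor t\rfloor}.
\]
With probability $e^{-Nt}$ there is no arrow in $[0,t]$, and conditionally on this event $\eta_t$ has a density. A Lebesgue null set $A$ thus has $\nu^N(A)=\nu^NQ_t(A)\le1-e^{-Nt}$ for all $t>0$, so $\nu^N(A)=0$. This proves (1) and (2).

\subsection{Existence of a velocity}
For $t\ge s$, let $\xi^s_t$ be the system started at time $s$ with all particles at the origin, driven by the same arrows and Brownian increments. It depends only on the noise in $(s,t]$ and has the law of $\xi^0_{t-s}$. By \eqref{LPP},
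\begin{equation}\label{sandwich}
\xi_s[1]+\xi^s_t(i)\le\xi_t(i)\le\xi_s[N]+\xi^s_t(i).
\end{equation}
Taking $s=0$ shows that it is enough to prove (3) for $\xi^0$.

The variables $D_m=\sup_{m\le t\le m+1}\max_i|\xi^m_t(i)|$, $m=0,1,\dots$, are i.i.d. They are square integrable, because $D_0\le2(K+1)\max_i\sup_{t\le1}|B^i_t|$, where $K$ is the number of arrows in $[0,1]$. Iterating \eqref{sandwich} gives $|\xi^l_t(i)|\le\sum_{l\le m\le t}D_m$ for integers $0\le l\le t$. In particular, $(\xi^0_t(i)/t)_{t\ge1}$ is bounded in $L^2$.

Fix an integer $T\ge1$ and iterate \eqref{sandwich} over the blocks $[mT,(m+1)T]$ contained in $[0,t]$. The remaining piece contributes at most $\sum_{t-T<m\le t}D_m$, which is $o(t)$ almost surely. The strong law of large numbers, applied to the i.i.d.\ vectors $\xi^{mT}_{(m+1)T}$, gives almost surely
\[
\frac{E\xi^0_T[1]}T\le\liminf_{t\to\infty}\frac{\xi^0_t[1]}t\le\limsup_{t\to\infty}\frac{\xi^0_t[N]}t\le\frac{E\xi^0_T[N]}T.
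\]
By (2), $(\xi^0_T[N]-\xi^0_T[1])/T\to0$ in probability as $T\to\infty$, and by the $L^2$ bound also in $L^1$. So the difference between the two outer terms tends to zero, and both inner terms equal one constant $v_N$. The $L^2$ bound turns almost sure convergence into convergence in $L^1$. Finally, $v_N\ge0$ because $\xi^0_t(1)\ge B^1_t$. This proves (3).

\subsection{Velocity}
It remains to prove (4).

\medskip
\noindent\emph{Monotonicity.}
Start a system $\xi$ of $N$ particles and a system $\xi'$ of $N+1$ particles at the origin, using the same $B^i$ for $i\le N$. Apply to $\xi'$ its own arrows, which have rate $1/N$ for each ordered pair. Those joining two labels in $\{1,\dots,N\}$ are applied to $\xi$ as well. After each arrow $j\to N+1$, choose $i$ uniformly in $\{1,\dots,N\}\setminus\{j\}$ and apply the arrow $j\to i$ to $\xi$. At the same time, exchange the labels $i$ and $N+1$ in $\xi'$ if necessary, so that $i$ has the larger position.

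The new value of $\xi'(i)$ is at least the maximum of the old values of $\xi'(i)$ and $\xi'(j)$. Every step therefore preserves the inequalities $\xi(l)\le\xi'(l)$, $l\le N$. The arrows applied to $\xi$ form independent Poisson processes of rate
\[
\frac1N+\frac1{N(N-1)}=\frac1{N-1},
\]
as required. Since the dynamics is symmetric in the labels, the exchanges do not affect the law of the ordered coordinates of $\xi'$. Hence $v_N\le v_{N+1}$.

\medskip
\noindent\emph{Lower bound.}
The next lemma is what allows us to let $N\to\infty$ before $t\to\infty$.

\begin{lemma}\label{lem:super}
For every $T>0$, $v_N\ge E\xi^0_T(1)/T$.
\end{lemma}

\begin{proof}
By symmetry, $h(t)=E\xi^0_t(i)$ does not depend on $i$. Among the paths on $[s,s+T]$ that end at $1$, take one of maximal weight and let $J$ be its starting label (the smallest one in case of a tie). By \eqref{LPP},
\[
\xi^0_{s+T}(1)\ge\xi^0_s(J)+\xi^s_{s+T}(1).
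\]
The label $J$ depends only on the noise after time $s$, so it is independent of $\xi^0_s$ and $E\xi^0_s(J)=h(s)$. Thus $h(s+T)\ge h(s)+h(T)$, and $h(mT)\ge mh(T)$ for every integer $m\ge1$. By (3), $h(mT)/(mT)\to v_N$.
\end{proof}

Fix $0<c<\sqrt2$. Since $\xi^0_T(1)\ge B^1_T$,
\[
E\xi^0_T(1)\ge cT\,P(\xi^0_T(1)>cT)-\sqrt T.
\]
For the system started at the origin, $EF_N(x,T)=P(\xi^0_T(1)\le x)$, and its initial distribution function $f=\mathbf 1_{[0,\infty)}$ satisfies $S_Tf(x)=P(M_T\le x)$. Lemma \ref{lem:super} and Lemma \ref{lem:clan} with $k=1$ therefore give
\[
v_N\ge c\Big(P(M_T>cT)-\frac{3e^{2T}}N\Big)-\frac1{\sqrt T}.
\]
Let $N\to\infty$, then $T\to\infty$ using (B), and then $c\uparrow\sqrt2$. We obtain $\liminf_Nv_N\ge\sqrt2$.

\medskip
\noindent\emph{Upper bound.}
Arrows point to each label at total rate one. The expected number of paths on $[0,t]$ that end at $1$ and make $m$ jumps is thus $t^m/m!$, and these numbers sum to $e^t$. Given the arrows, each weight is a centered Gaussian variable of variance $t$. By \eqref{LPP} and a union bound, for $c>\sqrt2$,
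\[
P(\xi^0_t(1)>ct)\le e^{t-c^2t/2}\to0\qquad\text{as }t\to\infty.
\]
Hence $v_N\le\sqrt2$ for every $N$, which completes the proof of Theorem \ref{thm:speed}. \qed

\end{document}
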